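\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\ah}{\mathfrak a}
\newcommand{\be}{\mathfrak b}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\fS}{\mathfrak S}
\newcommand{\co}{\mathcal O}
\newcommand{\ap}{\alpha}
\newcommand{\esi}{\varepsilon}
\newcommand{\bbk}{\Bbbk}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On Borel orbit closures in abelian ideals and their duals}
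\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 17B08, 17B67, 20F55, 14B05}
\keywords{Abelian ideal, strongly orthogonal roots, commutative element, Bruhat order, rational singularities}

\begin{abstract}
Let $\ah$ be an abelian ideal of a Borel subalgebra $\be=\mathrm{Lie}(B)$ of a simple Lie algebra. Panyushev parametrised the $B$-orbits in $\ah$ and $\ah^*$ by strongly orthogonal sets of roots and asked for their closures. The closure order in $\ah$ was found by Gandini, Maffei, M\"oseneder Frajria and Papi. We determine it in $\ah^*$, for every $\ah$. More generally, for an element $w$ of the Weyl group of a symmetrisable Kac--Moody algebra, we consider the action of $\be\cap w\be$ on $w\be/(\be\cap w\be)$. Panyushev's parametrisation holds for this module if and only if $w$ is commutative, and then the closure order is the Bruhat order on the associated involutions. If, in addition, the inversions of $w$ have equal length, then all orbit closures are normal with rational singularities, and their intersections are reduced. In particular, non-normal orbit closures in abelian ideals or their duals occur only in types $\mathbf C_n$, $n\ge3$, and $\mathbf F_4$.
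\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Let $B$ be a Borel subgroup of a simple algebraic group with Lie algebra $\g$, and let $\ah$ be an abelian ideal of $\be=\mathrm{Lie}(B)$, with set of roots $\Delta_\ah$. Write $\fS_\ah$ for the set of strongly orthogonal subsets of $\Delta_\ah$. Each $S\in\fS_\ah$ gives a sum of root vectors $e_S\in\ah$ and a sum of dual weight vectors $\xi_S\in\ah^*$. Panyushev proved that $S\mapsto\co_S=B{\cdot}e_S$ and $S\mapsto\co^*_S=B{\cdot}\xi_S$ are bijections from $\fS_\ah$ onto $\ah/B$ and $\ah^*/B$ \cite[Theorems 2.2, 3.2]{Pa}. He asked for a description of the orbit closures in both spaces \cite[Problem 1]{Pa}, and conjectured an answer for abelian nilradicals.

The conjecture was proved by Gandini and Maffei \cite{GM}. Gandini, Maffei, M\"oseneder Frajria and Papi \cite{GMMP} then showed that, for any $\ah$, the closure order on $\ah/B$ is the Bruhat order on the involutions $\widehat\sigma_S=\prod_{\gamma\in S}s_{\delta-\gamma}$ of the affine Weyl group $\widehat W$. The same description holds for nilpotent elements of height $2$ \cite{GMP2}, and the parametrisation of $\ah/B$ extends to periodic gradings \cite{GMP1}. For $\ah^*$ the problem appears to have remained open, apart from the cases that follow from \cite{GM} or \cite{Ig}. It is a different problem: the dimension of $\co^*_S$ depends on $\ah$ and not only on $S$, and the Pyasetskii duality does not reverse the closure order, see \cite[Remark 3.3, Section 6]{Pa}.

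We solve it for all $\ah$. Let $w_\ah\in\widehat W$ be Peterson's element with inversion set $\delta-\Delta_\ah$, and put $\tau_S=w_\ah^{-1}\widehat\sigma_Sw_\ah$. Then (Theorem~\ref{thm:dual})
\[
 \co^*_R\subset\ov{\co^*_S}\iff\tau_R\le\tau_S,\qquad\qquad \dim\co^*_S=\frac{\ell(\tau_S)+\#S}{2}.
\]

This is obtained from an extension of Panyushev's theorem to a class of modules that is closed under duality. Let $\g$ now be any symmetrisable Kac--Moody algebra, and $w$ an element of its Weyl group, with inversion set $N(w)$. The algebra $\be_w=\be\cap w\be$ acts on the finite-dimensional space $V_w=w\be/\be_w$, which is the tangent space to a translated Schubert cell. Let $B_w\subset GL(V_w)$ be the corresponding solvable group. One calls $w$ \emph{commutative} if no sum of two roots of $N(w)$ is a root. We prove the following.
\begin{itemize}
\item The strongly orthogonal subsets $S\subset N(w)$ parametrise $V_w/B_w$ if and only if $w$ is commutative. For a symmetric Cartan matrix, all other $V_w$ have infinitely many orbits (Theorems~\ref{thm:class} and \ref{thm:converse}).
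\item For commutative $w$, the closure order is the Bruhat order on the involutions $\sigma_S=\prod_{\gamma\in S}s_\gamma$, and the orbit of $S$ has dimension $(\ell(\sigma_S)+\#S)/2$ (Theorems~\ref{thm:class} and \ref{thm:order}).
\item If, moreover, the roots of $N(w)$ have equal length, then all orbit closures are normal and Cohen--Macaulay with rational singularities, and all intersections of closed $B_w$-stable subsets are reduced (Theorem~\ref{thm:normal}).
\end{itemize}
The modules $\ah$ and $\ah^*$ correspond to $w=w_\ah$ and $w=w_\ah^{-1}$. We deduce that all orbit closures in all abelian ideals and their duals are normal if and only if the simple algebra is not of type $\mathbf C_n$, $n\ge3$, or $\mathbf F_4$ (Theorem~\ref{thm:types}). In type $\mathbf A$ these closures are essentially Fulton's matrix Schubert varieties \cite{Fu}. The closest earlier result is that of Bender and Perrin \cite{BP} on $B$-orbits of nilpotent elements of height $2$ in simply laced types. They show that the closures are homeomorphic to their normalisations, and are normal in type $\mathbf A$ or for elements of rank $2$. Abelian ideals may also contain elements of height $3$.

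Our induction on descents follows Richardson and Springer \cite{RS}. The use of two kinds of descents, one treated by a translation and the other by a minimal parabolic subgroup, comes from \cite{GMMP}. The new difficulty is that no ambient parabolic subgroup acts, and it is overcome in Proposition~\ref{prop:stable}. The proof of normality combines the connected-fibre argument of \cite{Br,BP} with an induction on hyperplane sections in the spirit of Hochster and Eagon \cite{HE}. We do not classify the non-commutative $w$ with finitely many orbits when root lengths differ, nor the normal closures in types $\mathbf C_n$ and $\mathbf F_4$.

\smallskip\noindent
{\sl\underline{Main notation}.}
We work over an algebraically closed field $\bbk$ of characteristic zero. In Sections~\ref{s:prelim}--\ref{s:sing}, $\g$ is a symmetrisable Kac--Moody algebra with standard Borel subalgebra $\be=\te\oplus\ut$, roots $\Delta\supset\Delta^+\supset\Pi$ (imaginary roots included), Weyl group $W$, and standard invariant form $(\ ,\ )$. The torus $T$ has character group $\mathbb Z\Pi$. A real root $\gamma>0$ gives an $\mathfrak{sl}_2$-triple $\{e_\gamma,\gamma^\vee,f_\gamma\}$ and a reflection $s_\gamma$. For $\ap\in\Pi$, we put $\p_\ap=\be\oplus\bbk f_\ap$ and $n_\ap=\exp(e_\ap)\exp(-f_\ap)\exp(e_\ap)$. The length function and the Bruhat order on $W$ are $\ell$ and $\le$.

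\section{Preliminaries on commutative elements and involutions}\label{s:prelim}

\noindent
We use the following facts freely \cite[Propositions 5.1, 5.2]{Kac}. A root $\gamma$ is real if and only if $(\gamma,\gamma)>0$. In that case $\dim\g_\gamma=1$, and the only roots proportional to $\gamma$ are $\pm\gamma$. For any other root $\mu$, the string $(\mu+\mathbb Z\gamma)\cap\Delta$ is finite, has no gaps, and is reversed by $s_\gamma$. In particular, $\mu-\gamma\in\Delta$ if $(\mu,\gamma)>0$, and $\mu+\gamma\in\Delta$ if $(\mu,\gamma)<0$.

\subsection{The modules $V_w$}
For $w\in W$, the set $N(w)=\{\gamma\in\Delta^+\mid w^{-1}\gamma<0\}$ consists of $\ell(w)$ real roots. Clearly,
\begin{equation}\label{eq:convex}
\text{each of $N(w)$ and $\Delta^+\setminus N(w)$ contains all roots in the cone that it spans.}
\end{equation}
We have $\be_w=\be\cap w\be=\te\oplus\ut_w$, where $\ut_w$ is the sum of the $\g_\mu$ with $\mu\in\Delta^+\setminus N(w)$. We regard $V_w=w\be/\be_w$ as a subspace of $\g/\be$. It has the basis $\{f_\gamma\}_{\gamma\in N(w)}$, and $\{x_\gamma\}$ denotes the dual basis. For $S\subset N(w)$, put $f_S=\sum_{\gamma\in S}f_\gamma$.

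The algebra $\ut_w$ acts on $V_w$ nilpotently. Its exponentials and $T$ generate a connected solvable group $B_w\subset GL(V_w)$, whose Lie algebra is the image of $\be_w$. If $N(v)\subset N(w)$, then $\be_w\subset\be_v$, so $V_v$ is a submodule of $V_w$.

\begin{lm}\label{lm:duality}
There is an isomorphism $V_w^*\simeq V_{w^{-1}}$ that identifies $B_w$ with $B_{w^{-1}}$ and $\bbk x_\gamma$ with $\bbk f_{-w^{-1}\gamma}$.
\end{lm}
\begin{proof}
The invariant form vanishes on $\ut$ and on $w\ut$. Hence it gives a perfect $\be_w$-invariant pairing between $V_w=w\ut/\ut_w$ and $\ut/\ut_w$. An automorphism of $\g$ representing $w^{-1}$ takes $\be_w$ to $\be_{w^{-1}}$ and $\ut/\ut_w$ to $V_{w^{-1}}$.
\end{proof}

\subsection{Commutative elements}
\begin{df}
An element $w$ is \emph{commutative} if $\gamma+\eta\notin\Delta$ for all $\gamma,\eta\in N(w)$. A set $S\subset N(w)$ is \emph{strongly orthogonal} if $\gamma\pm\eta\notin\Delta$ for all $\gamma,\eta\in S$. The set of all such $S$ is denoted by $\fS_w$.
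\end{df}
\noindent
For commutative elements of finite Weyl groups and their relation to nilpotent orbits, see \cite{FS,Ga}. Since $N(w^{-1})=-w^{-1}N(w)$, the inverse of a commutative element is commutative.

Except in \S\ref{ss:converse}, \textbf{$w$ is commutative and $N=N(w)$}. For $\gamma,\eta\in N$, we write $\gamma\to\eta$ if $\gamma-\eta\in\Delta^+$. The next lemma replaces \cite[Lemma 1.2]{Pa}, which fails in the presence of imaginary roots.

\begin{lm}\label{lm:basic}
Let $\gamma,\eta\in N$ be distinct.
\begin{itemize}
\item[\sf(i)] We have $(\gamma,\eta)\ge0$. The inequality is strict if and only if $\gamma\to\eta$ or $\eta\to\gamma$. Thus $\fS_w$ consists of all orthogonal subsets of $N$.
\item[\sf(ii)] If $\gamma\to\eta$, then $\gamma-\eta\notin N$. The element $y=[e_\gamma,f_\eta]\in\g_{\gamma-\eta}\subset\ut_w$ takes $f_\gamma$ to a nonzero multiple of $f_\eta$, and kills $f_{\gamma'}$ for every $\gamma'\in N$ orthogonal to $\gamma$.
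\end{itemize}
\end{lm}
\begin{proof}
(i) If $(\gamma,\eta)<0$, then $\gamma+\eta\in\Delta$. If $(\gamma,\eta)=0$ and $\gamma-\eta\in\Delta$, then $\gamma+\eta=s_\eta(\gamma-\eta)\in\Delta$. Both are excluded. If $(\gamma,\eta)>0$, then $\gamma-\eta\in\Delta$.

(ii) The first claim follows from $\gamma=\eta+(\gamma-\eta)$. For any $\gamma'\in N$ we have $[f_\eta,f_{\gamma'}]=0$, so $[y,f_{\gamma'}]=[[e_\gamma,f_{\gamma'}],f_\eta]$. This is $-\langle\eta,\gamma^\vee\rangle f_\eta\ne0$ if $\gamma'=\gamma$, and is zero if $\gamma'\perp\gamma$.
\end{proof}

A subset $I\subset N$ is an \emph{ideal} if $\gamma\in I$ and $\gamma\to\eta$ imply $\eta\in I$.

\begin{lm}\label{lm:subquot}
{\sf(i)} Let $\ap\in N\cap\Pi$ and $v=s_\ap w$. Then $v$ is commutative, with $N(v)=s_\ap(N\setminus\{\ap\})$. There is a linear map $\pi:V_w\to V_v$, equivariant for a surjection $B_w\to B_v$, such that $\pi(f_\ap)=0$ and $\pi(f_\gamma)\in\bbk^\times f_{s_\ap\gamma}$ for $\gamma\ne\ap$. The bijection $s_\ap:N\setminus\{\ap\}\to N(v)$ and its inverse preserve the relation $\to$.

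{\sf(ii)} Every ideal $I\subset N$ equals $N(w')$ for a commutative $w'$, and $B_w$ acts on $V_{w'}$ through a surjection $B_w\to B_{w'}$.
\end{lm}
\begin{proof}
(i) The formula for $N(v)$ is standard. The automorphism $n_\ap$ takes $V_w/\bbk f_\ap=(\p_\ap+w\be)/\p_\ap$ onto $(\p_\ap+v\be)/\p_\ap\simeq V_v$, and $\be_w\oplus\bbk f_\ap=s_\ap\be\cap w\be$ onto $\be_v$. The extra element $f_\ap$ acts trivially, because $w$ is commutative. The last claim holds since $\ap$ is not a difference of two roots of $N$.

(ii) We use induction on $\ell(w)$, and may assume $I\neq\varnothing$. Take $\ap\in I$ of least height, and $\beta\in\Pi$ with $(\ap,\beta)>0$. If $\ap\ne\beta$, then by \eqref{eq:convex} one of the positive roots $\beta$, $\ap-\beta$ lies in $N$, hence in $I$. This is impossible, so $\ap\in\Pi$. By (i) and induction, $s_\ap(I\setminus\{\ap\})=N(v')$ for some $v'$, and then $I=N(w')$ for $w'=s_\ap v'$. Finally, $\be_{w'}=\be_w\oplus\bigoplus_{\gamma\in N\setminus I}\g_\gamma$, and the extra summands act trivially on $V_{w'}$ by Lemma~\ref{lm:basic}(ii).
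\end{proof}

\subsection{Involutions}
Let $\sigma\in W$ with $\sigma^2=1$, and put $L(\sigma)=(\ell(\sigma)+\rk(1-\sigma))/2$. A simple root $\ap$ is a \emph{descent} of $\sigma$ if $\sigma\ap<0$. Once $\ap\in\Pi$ is fixed, we set
\[
\sigma^\flat=\begin{cases}\sigma&\text{if }\sigma\ap>0,\\ s_\ap\sigma&\text{if }\sigma\ap=-\ap,\\ s_\ap\sigma s_\ap&\text{otherwise.}\end{cases}
\]
This is an involution for which $\ap$ is not a descent. The following is well known, cf.~\cite{RS}.

\begin{lm}\label{lm:lifting}
If $\ap$ is a descent of $\sigma$, then $L(\sigma^\flat)=L(\sigma)-1$, and for every involution $\tau$ we have $\tau\le\sigma$ if and only if $\tau^\flat\le\sigma^\flat$.
\end{lm}
\begin{proof}
Put $s=s_\ap$. If $\sigma\ap=-\ap$, then length and rank both drop by $1$. Otherwise $s\sigma\ap<0$, so the length drops by $2$ and the rank is unchanged. By the lifting property \cite[Proposition 2.2.7]{BB}, the maps $x\mapsto\min(x,xs)$ and $x\mapsto\min(x,sx)$ preserve the Bruhat order, and $\{x\mid x\le\sigma\}$ is stable under multiplication by $s$ on either side. The composite of the two maps takes each involution $\tau$ to $\tau^\flat$. Both implications follow.
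\end{proof}

\section{Classification of $B_w$-orbits in $V_w$}\label{s:class}

\subsection{The commutative case}
For $S\in\fS_w$, put
\[
\co_S=B_w{\cdot}f_S,\qquad X_S=\ov{\co_S},\qquad \sigma_S=\prod_{\gamma\in S}s_\gamma,\qquad M_S=\{\eta\in N\mid\gamma\to\eta\text{ for some }\gamma\in S\}.
\]
By Lemma~\ref{lm:subquot}(ii), none of these changes if $N$ is replaced with an ideal containing $S$. As $S$ is linearly independent, $T{\cdot}f_S$ consists of all vectors with support $S$. In particular, $\co_S$ is stable under homotheties. Lemma~\ref{lm:basic}(ii) gives the tangent space, as in \cite[Proposition 2.4]{Pa}:
\begin{equation}\label{eq:tangent}
\be_w{\cdot}f_S=\bigoplus_{\eta\in S\sqcup M_S}\bbk f_\eta .
\end{equation}

\begin{prop}\label{prop:proj}
Let $\ap\in N\cap\Pi$ and let $\pi:V_w\to V_v$ be as in Lemma~\ref{lm:subquot}. For $S\in\fS_w$, put $S^\flat=s_\ap(S\setminus\{\ap\})\in\fS_v$.
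\begin{itemize}
\item[\sf(i)] The root $\ap$ is a descent of $\sigma_S$ if and only if $S\not\perp\ap$. In all cases $\sigma_{S^\flat}=\sigma_S^\flat$.
\item[\sf(ii)] Suppose $\ap\notin S$. If $S\not\perp\ap$, then $\pi^{-1}(\co_{S^\flat})=\co_S$. If $S\perp\ap$, then $\pi^{-1}(\co_{S^\flat})=\co_S\sqcup\co_{S\cup\{\ap\}}$ and $\dim\co_{S\cup\{\ap\}}=\dim\co_S+1$.
\end{itemize}
In particular, $\pi(\co_S)=\co_{S^\flat}$ for all $S$, and $X_S=\pi^{-1}(X_{S^\flat})$ if $\ap$ is a descent of $\sigma_S$.
\end{prop}
\begin{proof}
(i) This is clear if $S\perp\ap$ or $\ap\in S$. Otherwise $\sigma_S\ap=\ap-\sum_{\gamma\in S}\langle\ap,\gamma^\vee\rangle\gamma$, where the coefficients $\langle\ap,\gamma^\vee\rangle$ are non-negative and not all zero. So a simple root other than $\ap$ occurs negatively in $\sigma_S\ap$, and $\sigma_S^\flat=s_\ap\sigma_Ss_\ap=\sigma_{S^\flat}$.

(ii) We have $\pi^{-1}(\co_{S^\flat})=B_w{\cdot}(f_S+\bbk f_\ap)$. If $S\not\perp\ap$, then $\gamma\to\ap$ for some $\gamma\in S$. Lemma~\ref{lm:basic}(ii) gives $y\in\ut_w$ with $y{\cdot}f_S=f_\ap$. Since $y{\cdot}f_\ap=0$, we get $\exp(ty){\cdot}f_S=f_S+tf_\ap$. If $S\perp\ap$, then $f_S+\bbk^\times f_\ap\subset T{\cdot}f_{S\cup\{\ap\}}$, and the dimensions are given by \eqref{eq:tangent}.
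\end{proof}

\begin{thm}\label{thm:class}
For commutative $w$, the map $S\mapsto\co_S$ is a bijection $\fS_w\to V_w/B_w$, and
\[
\dim\co_S=\#S+\#M_S=\frac{\ell(\sigma_S)+\#S}{2}.
\]
\end{thm}
\begin{proof}
We use induction on $\ell(w)$. If $w\ne1$, take $\ap\in N\cap\Pi$. Proposition~\ref{prop:proj}(ii) lists the orbits above each orbit in $V_v$, which proves the bijection. It also shows that $\dim\co_S-\dim\co_{S^\flat}$ is $1$ if $\ap$ is a descent of $\sigma_S$, and $0$ otherwise. By Lemma~\ref{lm:lifting}, the same is true of $L(\sigma_S)-L(\sigma_{S^\flat})$. Hence $\dim\co_S=L(\sigma_S)$. The other formula is \eqref{eq:tangent}.
\end{proof}

\noindent
Consequently, every irreducible closed $B_w$-stable subset of $V_w$ is one of the $X_S$.

\subsection{The converse}\label{ss:converse}

\begin{thm}\label{thm:converse}
For an arbitrary $w\in W$, the following are equivalent:
\begin{itemize}
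\item[\sf(a)] $w$ is commutative;
\item[\sf(b)] every $B_w$-orbit in $V_w$ contains $f_S$ for some $S\in\fS_w$.
\end{itemize}
If the roots of $N(w)$ have equal length, these conditions are also equivalent to
\begin{itemize}
\item[\sf(c)] $V_w/B_w$ is finite.
\end{itemize}
\end{thm}
\begin{proof}
We know that (a)$\Rightarrow$(b)$\Rightarrow$(c). We first show, with no assumption on lengths, that (c) implies
\begin{equation}\label{eq:acute}
(\gamma,\eta)\ge0\quad\text{for all }\gamma,\eta\in N(w).
\end{equation}
Suppose that $(\gamma,\eta)<0$, and let $E$ be the rational plane spanned by $\gamma,\eta$. If $\langle\gamma,\eta^\vee\rangle\langle\eta,\gamma^\vee\rangle\ge4$, then $\gamma,\ s_\gamma\eta,\ s_\gamma s_\eta\gamma,\dots$ are infinitely many roots in the cone spanned by $\gamma,\eta$, contrary to \eqref{eq:convex}. Thus $E$ is positive definite, and $\Delta\cap E$ is a system of real roots of type $\mathbf A_2$, $\mathbf B_2$ or $\mathbf G_2$, with $m=3,4,6$ positive roots. By \eqref{eq:convex}, $n=\#(N(w)\cap E)$ is at least $3,4,5$, respectively.

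Let $V_E$ be the span of the $f_\mu$ with $\mu\in N(w)\cap E$. By (c), some orbit meets $V_E$ in a dense open set, so $V_E\subset\be_w{\cdot}y$ for some $y\in V_E$. Taking the components with weights in $E$, we get $V_E=(\te+\sum_\mu\g_\mu){\cdot}y$, where $\mu$ runs over the $m-n$ positive roots in $E\setminus N(w)$. Hence $n\le2+m-n$, which is false in all three cases. This proves \eqref{eq:acute}.

Now assume (c), and suppose that $\mu=\gamma+\eta$ is a root, with $\gamma,\eta\in N(w)$. Then $\mu\in N(w)$, and $\mu$ is longer than $\gamma$ by \eqref{eq:acute}. This proves (c)$\Rightarrow$(a) for equal lengths.

It remains to contradict (b). A reduced word for $w$ has consecutive prefixes $v,v'$ with $N(v')=N(v)\sqcup\{\mu\}$. By \eqref{eq:convex}, we may assume $\gamma\in N(v')$. Suppose that $y=f_\mu+f_\gamma$ is conjugate to $f_S$ with $S\in\fS_w$. Since $y\in V_{v'}\setminus V_v$ and both spaces are submodules, $\mu\in S$.

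The space $\te(y)=\{h\in\te\mid h{\cdot}y\in\ut_w{\cdot}y\}$ depends only on the orbit of $y$, because $B_w$ acts trivially on its Lie algebra modulo the image of $\ut_w$. If no two roots in the support of a vector differ by a root of $\ut_w$, then this space is the annihilator of the support. This applies to $y$, as $\mu-\gamma\in N(w)$, and to $f_S$. Therefore $S=\{\mu,\nu\}$, where $\nu$ lies in the span of $\gamma,\eta$. From $(\nu,\gamma+\eta)=0$ and \eqref{eq:acute} we get $(\nu,\gamma)=(\nu,\eta)=0$. So $(\nu,\nu)=0$, a contradiction.
\end{proof}

\begin{ex}
The assumption on lengths is needed for (c). In type $\mathbf C_2$, let $N(w)=\{\esi_1-\esi_2,\,2\esi_1,\,\esi_1+\esi_2\}$. Then $V_w=\bbk^2\oplus\bbk$ has six orbits, while $\#\fS_w=4$.
\end{ex}

\section{Closures of $B_w$-orbits and the Bruhat order}\label{s:order}

\noindent
Proposition~\ref{prop:proj} deals with the descents that lie in $N$. In \S\S\ref{ss:strings}--\ref{ss:parab} we fix $\ap\in\Pi\setminus N$.

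\subsection{An $\mathfrak{sl}_2$-stable submodule}\label{ss:strings}
The \emph{string} of $\gamma\in N$ is $(\gamma+\mathbb Z\ap)\cap\Delta$. It consists of positive roots. Since $w^{-1}\ap>0$, all its members below $\gamma$ lie in $N$. We call $\gamma$ \emph{incomplete} if its string is not contained in $N$. In that case the string contains a unique $\bar\gamma\in N$ with $\bar\gamma+\ap\in\Delta^+\setminus N$.

For a root $\mu$, let $h(\mu)$ be the sum of the coefficients in $\mu$ of the simple roots other than $\ap$. If $\mu\ne\pm\ap$, then $h(\mu)$ is nonzero and has the sign of $\mu$.

\begin{lm}\label{lm:strings}
Let $\gamma\in N$ and $(\gamma,\ap)>0$.
\begin{itemize}
\item[\sf(i)] We have $\langle\ap,\gamma^\vee\rangle=1$. The string of $\gamma$ lies in $N$, and is $\{\gamma-\ap,\gamma\}$ or $\{\gamma-2\ap,\gamma-\ap,\gamma\}$. In the second case its ends are orthogonal, and are longer than its middle.
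\item[\sf(ii)] If $\gamma'\in N$ is orthogonal to $\gamma$, then $(\gamma',\ap)\le0$.
\item[\sf(iii)] If $\eta\in N$ is incomplete, then $(\eta,\gamma-\ap)>0$ and $h(\eta)>h(\gamma)$.
\end{itemize}
\end{lm}
\begin{proof}
(i) As $\gamma\to\gamma-\ap$, we have $0<\langle\gamma-\ap,\gamma^\vee\rangle=2-\langle\ap,\gamma^\vee\rangle$. So $\langle\ap,\gamma^\vee\rangle=1$. If $\gamma+\ap$ were a root, then so would be $-s_\gamma(\gamma+\ap)=\gamma+(\gamma-\ap)$. Thus $\gamma$ is the top of its string. The rest follows from $0\le\langle s_\ap\gamma,\gamma^\vee\rangle=2-\langle\gamma,\ap^\vee\rangle$.

(ii) This follows from $(\gamma',\gamma-\ap)\ge0$.

(iii) By (i), $(\eta,\ap)\le0$. If $(\eta,\ap)<0$, the first inequality is clear. If $(\eta,\ap)=0$, then $\eta$ is the middle of a nontrivial string, so $\eta-\ap\in N$ and $(\eta,\gamma-\ap)=(\eta,\gamma)\ge(\ap,\gamma)>0$.

Applying this to $\bar\eta$, we see that $\nu=\gamma-\ap-\bar\eta$ is a root. It is not $\pm\ap$, because $\gamma$ and $\eta$ have different strings. If $\nu>0$, then $\nu\notin N$ by Lemma~\ref{lm:basic}(ii), and $\gamma=\nu+(\bar\eta+\ap)$ contradicts \eqref{eq:convex}. Hence $h(\gamma)-h(\eta)=h(\nu)<0$.
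\end{proof}

\begin{prop}\label{prop:stable}
There is an ideal $N^\ap\subset N$ that is a union of strings and contains every $S\in\fS_w$ such that $\ap$ is a descent of $\sigma_S$.
\end{prop}
\begin{proof}
Let $Z\subset N$ consist of the incomplete roots and of the roots of the form $\eta+\eta'+\ap$ with $\eta,\eta'$ incomplete. Put $N^\ap=N\setminus Z$. Lemma~\ref{lm:strings}(iii), applied to the top of a string, gives
\begin{equation}\label{eq:height}
h(\gamma)<h(\xi)\quad\text{if $\xi\in Z$ and the string of $\gamma$ is nontrivial and lies in $N$.}
\end{equation}
So such strings do not meet $Z$, and $N^\ap$ is a union of strings.

To prove that $N^\ap$ is an ideal, suppose that $\gamma\to\xi$ with $\gamma\in N^\ap$ and $\xi\in Z$. By \eqref{eq:height}, the string of $\gamma$ is $\{\gamma\}$. Hence $(\gamma,\ap)=0$ and $h(\gamma)>h(\xi)$. Since $(\gamma,\xi)>0$, there is an incomplete $\eta$ with $(\gamma,\eta)>0$ and $h(\eta)\le h(\xi)$. We may assume $\eta=\bar\eta$. Then $\gamma-\eta$ and $\eta'=\gamma-(\eta+\ap)$ are positive roots. As $\eta+\ap\notin N$, \eqref{eq:convex} gives $\eta'\in N$. But $\eta'+\ap=\gamma-\eta\notin N$ by Lemma~\ref{lm:basic}(ii). So $\eta'$ is incomplete and $\gamma=\eta+\eta'+\ap\in Z$, a contradiction.

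Finally, let $\sigma_S\ap<0$. Then some $\gamma_0\in S$ has $(\gamma_0,\ap)>0$, and Lemma~\ref{lm:strings}(i),(ii) gives
\[
\sigma_S\ap=\ap-\gamma_0+\sum_{\gamma\in S\setminus\{\gamma_0\}}|\langle\ap,\gamma^\vee\rangle|\,\gamma .
\]
Suppose that $\xi\in S\cap Z$. By \eqref{eq:height}, $h(\xi)>h(\gamma_0)$, and in particular $\xi\perp\gamma_0$. If $\xi=\eta+\eta'+\ap$, then $(\xi,\gamma_0)\ge(\ap,\gamma_0)>0$, which is false. So $\xi$ is incomplete, and $(\xi,\ap)<0$ by Lemma~\ref{lm:strings}(iii). Then $h(\sigma_S\ap)\ge h(\xi)-h(\gamma_0)>0$, a contradiction.
\end{proof}

\subsection{Orbits of a minimal parabolic group}\label{ss:parab}
Assume that $\ap$ is a descent of some $\sigma_S$. Write $N^\ap=N(w')$, $V'=V_{w'}$ and $B'=B_{w'}$. Since $N^\ap$ is a union of strings, $V'$ is stable under $e_\ap$ and $f_\ap$ when viewed inside $\g/\p_\ap$. For the same reason $e_\ap,f_\ap$ normalise the subalgebra $\ut'=\bigoplus_\mu\g_\mu$, where $\mu$ runs over $\Delta^+\setminus(N^\ap\cup\{\ap\})$. Let $U'$, $U_\ap$ and $G_\ap$ be the subgroups of $GL(V')$ corresponding to $\ut'$, $\bbk e_\ap$ and the $\mathfrak{sl}_2$-triple of $\ap$. Then $P=TG_\ap U'$ is a connected algebraic group, $U'$ is normal in it, and $B'=TU_\ap U'$ is a Borel subgroup. As $G_\ap\ne1$,
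\[
P/B'\simeq\mathbb P^1,\qquad P=B'G_\ap=B'\sqcup B'n_\ap U_\ap .
\]

\begin{prop}\label{prop:parab}
Each $P$-orbit in $V'$ is of one of two kinds:
\begin{itemize}
\item[\sf(1)] a single orbit $\co_S$, with $\sigma_S\ap=\ap$;
\item[\sf(2)] a union $\co_{S'}\sqcup\co_{S''}$, where $\ap$ is a descent of $\sigma_{S''}$ and $\sigma_{S'}=\sigma_{S''}^\flat$.
\end{itemize}
If the roots of $N$ have equal length, then in case {\sf(2)} we also have: $S''=s_\ap S'$; $p{\cdot}f_{S'}\in\co_{S''}$ for all $p\in P\setminus B'$; and $\exp(\bbk f_\ap){\cdot}f_{S'}=f_{S'}+\bbk f_\eta$ for some $\eta\in N$.
\end{prop}
\begin{proof}
Consider $P{\cdot}f_S$ for an orthogonal $S\subset N^\ap$. Let $S^0\subset S$ be the set of roots with trivial string, so that $G_\ap$ fixes $f_{S^0}$. If $S=S^0$, we are in case (1). Otherwise there are two possibilities.

(a) \emph{$S$ contains the middle, or both ends, of a string $\{\gamma-\ap,\gamma,\gamma+\ap\}$.} This does not occur for equal lengths. Any other $\gamma'\in S$ is orthogonal to $\gamma$, and then to $\ap$, since $(\gamma',\gamma\pm\ap)\ge0$. Its string is trivial, for otherwise $\gamma'-\ap\in N$ and $(\gamma'-\ap,\gamma+\ap)<0$. So $S$ is one of the orthogonal sets $S'=S^0\cup\{\gamma\}$ and $S''=S^0\cup\{\gamma-\ap,\gamma+\ap\}$.

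The $G_\ap$-module spanned by $f_{\gamma-\ap},f_\gamma,f_{\gamma+\ap}$ is that of binary quadratic forms. A form with support $\{\gamma\}$ or $\{\gamma\pm\ap\}$ is non-degenerate. Every non-degenerate form is $U_\ap$-conjugate to a form of one of these two shapes, and is $G_\ap$-conjugate to forms of both shapes. Hence $P{\cdot}f_S=\co_{S'}\sqcup\co_{S''}$. Since $s_{\gamma-\ap}s_{\gamma+\ap}=s_\ap s_\gamma$, we are in case (2).

(b) \emph{$S\setminus S^0$ consists of ends of distinct strings.} By Lemma~\ref{lm:strings}, applied to $S$ and $s_\ap S$, it contains at most one top $\gamma_+$ and at most one bottom $\gamma_-$, and
\[
\sigma_S\ap=\ap-\gamma_++\gamma_-\ne\pm\ap ,
\]
where an absent root is omitted. So $\sigma_S\ap$ and $\sigma_{s_\ap S}\ap=-s_\ap\sigma_S\ap$ have opposite signs. As $n_\ap f_S\in T{\cdot}f_{s_\ap S}$, we may assume $\sigma_S\ap>0$. Then $\gamma_-$ is present.

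If $\gamma_+$ is absent, then $e_\ap{\cdot}f_S=0$. If it is present, then $e_\ap{\cdot}f_S\in\bbk f_{\gamma_+-\ap}$, and $\gamma_-\to\gamma_+-\ap$ with difference $\sigma_S\ap\ne\ap$. In both cases, by Lemma~\ref{lm:basic}(ii), there is $y\in\ut'$ with $(e_\ap+y){\cdot}f_S=0$. Exponentiating gives $U_\ap{\cdot}f_S\subset U'{\cdot}f_S$. Therefore $B'n_\ap U_\ap{\cdot}f_S=\co_{s_\ap S}$. This is case (2), with $S'=S$ and $S''=s_\ap S$. For equal lengths, strings have at most two elements, so $\exp(\bbk f_\ap){\cdot}f_S=f_S+\bbk f_{\gamma_-+\ap}$.
\end{proof}

In case (2), $\dim\co_{S''}=\dim\co_{S'}+1$ by Theorem~\ref{thm:class}, so $\co_{S''}$ is dense in the $P$-orbit.

We can now define $S^\flat\in\fS_w$ for every $S\in\fS_w$. If $\ap$ is not a descent of $\sigma_S$, put $S^\flat=S$. If it is, then $S\subset N^\ap$ is the set $S''$ of a $P$-orbit of kind (2), and we put $S^\flat=S'$. In both cases $\sigma_{S^\flat}=\sigma_S^\flat$. Since $P/B'$ is complete, $P{\cdot}X_{S^\flat}$ is closed, so
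\begin{equation}\label{eq:sweep}
X_S=P{\cdot}X_{S^\flat}\quad\text{if $\ap$ is a descent of $\sigma_S$.}
\end{equation}

\subsection{The closure order}

\begin{thm}\label{thm:order}
Let $w$ be commutative and $R,S\in\fS_w$. Then $\co_R\subset\ov{\co_S}$ if and only if $\sigma_R\le\sigma_S$.
\end{thm}
\begin{proof}
We use induction on $\dim\co_S$, for all $w$ at once. The case $S=\varnothing$ is trivial. Otherwise let $\ap$ be a descent of $\sigma_S$. Define $R^\flat,S^\flat$ as in Proposition~\ref{prop:proj} if $\ap\in N$, and as in \S\ref{ss:parab} if $\ap\notin N$. By Lemma~\ref{lm:lifting} and induction, it suffices to prove that
\begin{equation}\label{eq:flat}
\co_R\subset X_S\iff\co_{R^\flat}\subset X_{S^\flat}.
\end{equation}
For $\ap\in N$, this follows from $X_S=\pi^{-1}(X_{S^\flat})$ and $\pi(\co_R)=\co_{R^\flat}$.

Let $\ap\notin N$. Either $R=R^\flat$ or $\co_R\subset P{\cdot}\co_{R^\flat}$, so ``$\Leftarrow$'' follows from \eqref{eq:sweep}. Conversely, let $\co_R\subset X_S\subset V'$. By \eqref{eq:sweep}, $X_{S^\flat}$ contains a $B'$-orbit in $P{\cdot}\co_R$. By Proposition~\ref{prop:parab}, the closure of each such orbit contains $\co_{R^\flat}$.
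\end{proof}

\section{Singularities of the orbit closures}\label{s:sing}

\noindent
In this section, \textbf{the roots of $N$ have equal length}. This holds for all $w$ if the Cartan matrix is symmetric, and it is preserved by both operations of Lemma~\ref{lm:subquot}. All inductions run over all such commutative $w$ at once. Let $\nu_S:\widetilde X_S\to X_S$ be the normalisation.

\begin{lm}\label{lm:bijective}
If $\ap\notin N$ is a descent of $\sigma_S$, then the projective morphism $\phi:P\times_{B'}X_{S^\flat}\to X_S$ is birational, and each fibre is a point or $\mathbb P^1$. For every $S$, the map $\nu_S$ is bijective.
\end{lm}
\begin{proof}
The fibre over $y$ is $\{pB'\mid p^{-1}y\in X_{S^\flat}\}$. By equivariance, we may take $y=f_R$ with $R=R^\flat$. By Proposition~\ref{prop:parab}, the fibre is $\mathbb P^1$ if $P{\cdot}y\subset X_{S^\flat}$, and a point otherwise. It is a point over the dense set $P{\cdot}\co_S$, so $\phi$ is birational.

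For the second claim we use induction on $\dim X_S$. Let $\ap$ be a descent of $\sigma_S$. If $\ap\in N$, then $X_S\simeq X_{S^\flat}\times\mathbb A^1$. Otherwise $P\times_{B'}\widetilde X_{S^\flat}\to X_S$ has connected fibres, and factors through a surjection onto $\widetilde X_S$. So the finite fibres of $\nu_S$ are connected.
\end{proof}

\begin{lm}\label{lm:line}
If $\co_R$ has codimension $1$ in $X_S$, then for some $\eta\in N$ the line $f_R+\bbk f_\eta$ lies in $X_S$ and meets $\co_S$.
\end{lm}
\begin{proof}
The set $\co_S\cup\co_R$ is open in $X_S$. So it suffices to find such a line in $X_S$ that is not contained in $X_R$. We may also replace $f_R$ with any point of $T{\cdot}f_R$. We use induction on $\dim X_S$, and let $\ap$ be a descent of $\sigma_S$.

Suppose that $R^\flat=S^\flat$. If $\ap\in N$, then $S=R\sqcup\{\ap\}$ and we take $\eta=\ap$. If $\ap\notin N$, then $R=S^\flat$ and we take the line $\exp(\bbk f_\ap){\cdot}f_R$ of Proposition~\ref{prop:parab}.

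Suppose that $R^\flat\ne S^\flat$. By \eqref{eq:flat}, $\dim\co_{R^\flat}<\dim\co_{S^\flat}=\dim\co_R$. Hence $\ap$ is a descent of $\sigma_R$, and $\co_{R^\flat}$ has codimension $1$ in $X_{S^\flat}$. Induction gives a line $l=f_{R^\flat}+\bbk f_{\eta'}$ in $X_{S^\flat}$ that meets $\co_{S^\flat}$. If $\ap\in N$, then $\pi$ maps $f_R+\bbk f_{s_\ap\eta'}$ onto a $T$-translate of $l$, so this line is as required. If $\ap\notin N$, then $R=s_\ap R^\flat$ and we take $n_\ap l\subset X_S$. It does not lie in the $P$-stable set $X_R$, because $\co_{S^\flat}\not\subset X_R$.
\end{proof}

Call $\gamma\in N$ \emph{maximal} if there is no $\eta\in N$ with $\eta\to\gamma$. Then $N\setminus\{\gamma\}$ is an ideal, and $H_\gamma=\{x_\gamma=0\}$ is the corresponding submodule. So $x_\gamma$ vanishes nowhere on $\co_S$ if $\gamma\in S$, and vanishes identically on it otherwise. The maximal roots form an orthogonal set, which lies in no proper ideal.

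\begin{cl}\label{cl:section}
Let $\gamma\in S$ be maximal in $N$.
\begin{itemize}
\item[\sf(i)] If $X_R$ is a component of $X_S\cap H_\gamma$, then $R$ contains all other maximal roots of $N$ that lie in $S$.
\item[\sf(ii)] The divisor of $x_\gamma$ on $\widetilde X_S$ is reduced.
\end{itemize}
\end{cl}
\begin{proof}
Apply Lemma~\ref{lm:line} to a component $X_R$. If $\gamma'\in S\setminus R$ is maximal in $N$, then $x_{\gamma'}$ is non-constant on the line, so $\gamma'=\eta$. This applies to $\gamma$, which proves (i) and shows that $\eta=\gamma$.

By Lemma~\ref{lm:bijective}, $D=\nu_S^{-1}(X_R)$ is a prime divisor, and the orbit of $z=\nu_S^{-1}(f_R)$ is dense in $D$. So $z$ is a smooth point of $\widetilde X_S$. The line lifts to a morphism $\mathbb A^1\to\widetilde X_S$ through $z$, along which $x_\gamma$ is the coordinate. Hence $x_\gamma$ vanishes to order $1$ along $D$.
\end{proof}

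The next statement plays the role of Deodhar's lemma in standard monomial theory \cite{LMS}.

\begin{lm}\label{lm:intersect}
If $\gamma\in S_1\cap S_2$ is maximal in $N$, then every $y\in X_{S_1}\cap X_{S_2}$ lies in some $X_Q\subset X_{S_1}\cap X_{S_2}$ with $\gamma\in Q$.
\end{lm}
\begin{proof}
We use induction on $\dim X_{S_1}+\dim X_{S_2}$. We may replace $N$ with the smallest ideal containing $S_1\cup S_2$. Then the set $\Gamma$ of maximal roots lies in $S_1\cup S_2$.

Suppose that some $\gamma'\in\Gamma$ lies in only one of the two sets, say in $S_1$. Then $y\in X_{S_2}\subset H_{\gamma'}$. Let $X_R$ be a component of $X_{S_1}\cap H_{\gamma'}$ through $y$. By Corollary~\ref{cl:section}(i), $\gamma\in R$, and we apply induction to $R$ and $S_2$.

Suppose now that $\Gamma\subset S_1\cap S_2$. Let $\ap$ be a descent of $\sigma_\Gamma$, and take $\gamma_0\in\Gamma$ with $(\gamma_0,\ap)>0$.

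\emph{Case $\ap\in N$.} By Proposition~\ref{prop:proj}, $X_{S_1}\cap X_{S_2}=\pi^{-1}(X_{S_1^\flat}\cap X_{S_2^\flat})$. If $\ap=\gamma$, no component of this set lies in $H_\gamma$, as required. Otherwise $s_\ap\gamma$ is maximal in $N(s_\ap w)$ and $H_\gamma=\pi^{-1}(H_{s_\ap\gamma})$. We apply induction to $S_1^\flat$, $S_2^\flat$ and $\pi(y)$, and take the preimage.

\emph{Case $\ap\notin N$.} Here $\Gamma\subset N^\ap$, so $N=N^\ap$. By Proposition~\ref{prop:parab}, $P{\cdot}\co_{S_i}=\co_{S_i}\sqcup\co_{s_\ap S_i}$. The set $s_\ap S_i$ contains $\gamma_0-\ap$, hence not $\gamma_0$. So $\co_{s_\ap S_i}$ lies in $H_{\gamma_0}$ and is not the dense orbit. Thus $S_i^\flat=s_\ap S_i$, and this set lies in the ideal $N'=N\setminus\{\gamma_0\}$.

We claim that $s_\ap\gamma$ is maximal in $N'$. Let $\xi\to s_\ap\gamma$ with $\xi\in N$. If $\xi-s_\ap\gamma\ne\ap$, then $s_\ap\xi\to\gamma$, which is impossible. So $\xi=s_\ap\gamma+\ap$. As strings have at most two elements, $\xi=\gamma$ and $(\gamma,\ap)>0$. By Lemma~\ref{lm:strings}(ii), $\xi=\gamma_0\notin N'$, proving the claim.

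Let $y\in\co_R$. By \eqref{eq:flat} and induction, $\co_{R^\flat}\subset X_{Q'}\subset X_{S_1^\flat}\cap X_{S_2^\flat}$ with $s_\ap\gamma\in Q'$. Then $X_Q=P{\cdot}X_{Q'}$ contains $y$ and lies in $X_{S_1}\cap X_{S_2}$. It also contains $n_\ap f_{Q'}\notin H_\gamma$, so $\gamma\in Q$.
\end{proof}

\begin{thm}\label{thm:normal}
Let $w$ be commutative, and suppose that the roots of $N(w)$ have equal length.
\begin{itemize}
\item[\sf(i)] Every $B_w$-orbit closure in $V_w$ is normal and has rational singularities. In particular, it is Cohen--Macaulay.
\item[\sf(ii)] For closed $B_w$-stable subsets $X,Y\subset V_w$, the ideal $I(X)+I(Y)$ is radical.
\end{itemize}
\end{thm}
\begin{proof}
For a closed $B_w$-stable $X$, let $C(X)$ be the algebra of functions $g:X\to\bbk$ such that $g\circ\nu_S$ is regular for every $X_S\subset X$. If $X_R\subset X_S$, then $\nu_S^{-1}(X_R)\to X_R$ is finite and bijective, hence birational, so $\nu_R$ factors through it. Therefore $C(X_S)=\bbk[\widetilde X_S]$. Homotheties give each $\bbk[\widetilde X_S]$, and hence $C(X)$, a non-negative grading.

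\emph{Step 1: every $g\in C(X)$ is the restriction of a polynomial.} We may assume that $g$ is homogeneous of degree $d$. We use induction on $\ell(w)$ and then on $d$, the cases $w=1$ and $d<0$ being trivial. Let $\gamma\in N$ be maximal. By induction, applied to $H_\gamma$, we can subtract a homogeneous polynomial and assume that $g$ vanishes on $X\cap H_\gamma$.

Let $X'$ be the union of the $X_S\subset X$ with $\gamma\in S$, so that $X=X'\cup(X\cap H_\gamma)$. For each such $S$, Corollary~\ref{cl:section}(ii) gives a unique $g_S\in C(X_S)$ with $g=x_\gamma g_S$ on $X_S$. Let $y\in X_{S_1}\cap X_{S_2}$, and take $Q$ as in Lemma~\ref{lm:intersect}. By uniqueness, both $g_{S_i}$ restrict to $g_Q$, so they agree at $y$. Thus the $g_S$ glue to $g'\in C(X')$ of degree $d-1$. By induction $g'$ is the restriction of a polynomial $q$, and then $g=x_\gamma q$ on $X$.

\emph{Step 2: normality and \textup{(ii)}.} For $X=X_S$, Step 1 says that $X_S$ is normal. Let a polynomial $p$ vanish on $X\cap Y$. The function equal to $p$ on $X$ and to $0$ on $Y$ lies in $C(X\cup Y)$, so it is the restriction of a polynomial $q$. Then $p=(p-q)+q\in I(X)+I(Y)$.

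\emph{Step 3: rational singularities.} We use induction on $\dim X_S$. Let $\ap$ be a descent of $\sigma_S$. If $\ap\in N$, then $X_S\simeq X_{S^\flat}\times\mathbb A^1$. Otherwise $Y=P\times_{B'}X_{S^\flat}$ is locally $\mathbb A^1\times X_{S^\flat}$, so it has rational singularities. As $\phi:Y\to X_S$ is birational and $X_S$ is normal, $\phi_*\co_Y=\co_{X_S}$ for the structure sheaves. Moreover, $Y$ is closed in $\mathbb P^1\times X_S$. Hence $R^i\phi_*\co_Y=0$ for $i\ge2$, and $R^1\phi_*\co_Y$ is a quotient of the first direct image of $\co_{\mathbb P^1\times X_S}$, which is zero. Composing $\phi$ with a resolution of $Y$ completes the proof.
\end{proof}

\section{$B$-orbit closures in $\ah$ and $\ah^*$}\label{s:ideals}

\noindent
Now $\g$ is finite-dimensional and simple, and $\ah$ is an abelian ideal of $\be$. We apply the preceding sections to the untwisted affine algebra $\widehat\g=\g[z,z^{-1}]\oplus\bbk c\oplus\bbk d$, with Weyl group $\widehat W$ and null root $\delta$. By Peterson's theorem \cite{Ko,CP}, there is a unique $w_\ah\in\widehat W$ with $N(w_\ah)=\{\delta-\gamma\mid\gamma\in\Delta_\ah\}$. It is commutative by \eqref{eq:convex}. For $S\in\fS_\ah$, recall that
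\[
\widehat\sigma_S=\prod_{\gamma\in S}s_{\delta-\gamma},\qquad\tau_S=w_\ah^{-1}\widehat\sigma_Sw_\ah .
\]

\begin{thm}\label{thm:dual}
For every abelian ideal $\ah$ and all $R,S\in\fS_\ah$, the $B$-orbits in $\ah^*$ satisfy:
\begin{itemize}
\item[\sf(i)] $\co^*_R\subset\ov{\co^*_S}$ if and only if $\tau_R\le\tau_S$ in $\widehat W$;
\item[\sf(ii)] $\dim\co^*_S=(\ell(\tau_S)+\#S)/2$.
\end{itemize}
\end{thm}
\begin{proof}
Put $w=w_\ah$. Then $V_w=z^{-1}\ah$. The terms of $\widehat\be_w$ of positive degree in $z$ act trivially on it, and the part of degree zero is $\be\oplus\bbk c\oplus\bbk d$. So $B_w\subset GL(\ah)$ is generated by $B$ and the homotheties, and $\fS_w=\{\delta-S\mid S\in\fS_\ah\}$.

By Lemma~\ref{lm:duality}, $\ah^*\simeq V_{w^{-1}}$, and $\xi_S$ corresponds to a vector with support $-w^{-1}(\delta-S)$. The involution of this set is $\tau_S$. Since $S$ is linearly independent, $\bbk^\times\xi_S\subset B{\cdot}\xi_S$, so $B_w{\cdot}\xi_S=\co_S^*$. Now apply Theorems~\ref{thm:class} and \ref{thm:order} to $w^{-1}$.
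\end{proof}

\noindent
The same theorems for $w_\ah$ itself give the result of \cite{GMMP} on $\ah/B$ in characteristic zero. Thus the two posets are given by sets of involutions that are conjugate under $w_\ah$.

\begin{ex}
Let $\ah$ be the abelian nilradical defined by a minuscule coweight $\varpi$. The automorphism $\psi:\mu+n\delta\mapsto\mu+(n+\langle\mu,\varpi\rangle)\delta$ of the affine root system makes exactly the same positive roots negative as $w_\ah^{-1}$ does. So $w_\ah^{-1}\psi^{-1}$ is a diagram automorphism. It takes $\prod_{\gamma\in S}s_\gamma$ to $\tau_S$. In this case Theorem~\ref{thm:dual} is therefore Panyushev's conjecture, proved in \cite{GM}.
\end{ex}

\begin{ex}
Let $\ah$ be the $5$-dimensional maximal abelian ideal for $\mathfrak{so}_8$, where the formulae of that conjecture fail \cite[Example 6.3]{Pa}. With $\ap_2$ as the central node, $w_\ah=s_0s_2s_1s_3s_4$. Let $S$ be the set of the three minimal roots of $\Delta_\ah$, and $\theta$ the highest root. Then
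\[
\tau_S=s_1s_3s_4,\qquad\tau_{\{\theta\}}=s_1s_3s_4s_2s_0s_2s_1s_3s_4 .
\]
We obtain the correct values $\dim\co^*_S=(3+3)/2=3$ and $\dim\co^*_{\{\theta\}}=(9+1)/2=5$, and also $\tau_S\le\tau_{\{\theta\}}$.
\end{ex}

\begin{thm}\label{thm:types}
If $\g$ is not of type $\mathbf C_n$, $n\ge3$, or $\mathbf F_4$, then for every abelian ideal $\ah$ all $B$-orbit closures in $\ah$ and in $\ah^*$ are normal and have rational singularities. In each excluded type, there is a non-normal orbit closure.
\end{thm}
\begin{proof}
If all roots of $\Delta_\ah$ are long, Theorem~\ref{thm:normal} applies to $w_\ah$ and $w_\ah^{-1}$. This covers types $\mathbf{ADE}$. In type $\mathbf G_2$, any two roots of $\Delta_\ah$ differ by a root, so all closures are subspaces by \eqref{eq:tangent}.

\emph{Type $\mathbf B_n$, $n\ge2$.} Suppose that $\Delta_\ah$ contains a short root. Then $\esi_1$ is its only short root. Let $k\ge1$ be least such that $\esi_1-\esi_j\in\Delta_\ah$ for all $j>k$. Then $\Delta_\ah$ lies in the abelian ideal $K\sqcup\Lambda_1\sqcup\Lambda_2$, where
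\begin{gather*}
K=\{\esi_1\}\cup\{\esi_1\pm\esi_j\mid j>k\},\\
\Lambda_1=\{\esi_1+\esi_j\mid2\le j\le k\},\qquad\Lambda_2=\{\esi_i+\esi_j\mid2\le i<j\le k\}.
\end{gather*}
We may assume equality, since enlarging $\ah$ preserves the closures in $\ah$ and replaces those in $\ah^*$ with their preimages. We have $K\perp\Lambda_2$, and $\lambda-\kappa\in\Delta^+$ for all $\lambda\in\Lambda_1$, $\kappa\in K$.

Write $\ah_J$ for the subquotient of $\ah$ with set of roots $J$. The closures in $\ah_{\Lambda_1\cup\Lambda_2}$, in $\ah_{\Lambda_2}$ and in their duals have rational singularities, since these are spaces of skew-symmetric matrices, covered by type $\mathbf D$. The module $\ah_K$ is an odd-dimensional quadratic space. The closures in it and in its dual are subspaces, or quadric cones of rank at least $3$ in subspaces, so they also have rational singularities. Counting dimensions by \eqref{eq:tangent}, we find:
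\begin{itemize}
\item If $S\cap K=\varnothing$, then $\co_S\subset\ah_{\Lambda_1\cup\Lambda_2}$. Otherwise $\ov{\co_S}$ is the preimage of a product of two orbit closures under $\ah\to\ah_K\oplus\ah_{\Lambda_2}$.
\item If $S\cap\Lambda_1=\varnothing$, then $\ov{\co^*_S}$ is a product of two orbit closures in $\ah_K^*\oplus\ah_{\Lambda_2}^*$. Otherwise it is the preimage of an orbit closure under $\ah^*\to\ah^*_{\Lambda_1\cup\Lambda_2}$.
\end{itemize}
This proves the first assertion.

\emph{Types $\mathbf C_n$, $n\ge3$, and $\mathbf F_4$.} We use a known example, cf.\ \cite{Pin,BP}. Let upper triangular matrices act on symmetric $3\times3$ matrices by congruence, so that $x_{11}$ is a semi-invariant. The stable set $Y=\{x_{11}=\det=0\}$ is the irreducible hypersurface
\[
x_{33}x_{12}^2-2x_{23}x_{12}x_{13}+x_{22}x_{13}^2=0
\]
in $\mathbb A^5$. It is singular along the divisor $x_{12}=x_{13}=0$, hence not normal.

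In type $\mathbf C_n$, the dual of the maximal abelian ideal is the space of symmetric $n\times n$ matrices. It maps equivariantly onto the upper left $3\times3$ block. In type $\mathbf F_4$, with Bourbaki's numbering, the roots
\[
2342,\ 1342,\ 1242,\ 1232,\ 1222,\ 1231,\ 1221
\]
define an abelian ideal with $w_\ah=s_0s_1v$, where $v=s_2s_3s_2s_4s_3$. In the subsystem $\mathbf C_3$ with basis $\ap_4,\ap_3,\ap_2$, we have $N(v)=\{\esi_i+\esi_j\mid1\le i\le j\le3\}\setminus\{2\esi_1\}$. So $V_v=\{x_{11}=0\}$, and $\ah$ maps onto it by Lemma~\ref{lm:subquot}(i). In both types, the preimage of $Y$ is a non-normal orbit closure.
\end{proof}

\begin{rmk}
Let $\g=\g_0\oplus\g_1$ be a $\mathbb Z_2$-grading and $B_0$ a Borel subgroup for $\g_0$. By \cite[Theorem 3.2]{CMP}, the $B_0$-stable abelian subalgebras of $\g_1$ are the modules $V_w$ for those $w$, in the Weyl group of the associated affine algebra, whose inversions all have degree $1$. Such $w$ are commutative. Their orbits were parametrised in \cite{GMP1}. Theorems~\ref{thm:class} and \ref{thm:order} give the closure order, both in these subalgebras and in their duals.
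\end{rmk}

\end{document}
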